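\documentclass[prl,twocolumn,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\nn{\nonumber}

\begin{document}
\title{Four-lepton bounds on resonant flavor-changing charged Higgs production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that LHC Run~2 data already constrain resonant $c\bar b\to H^+\to W^+H$ production in the general two-Higgs-doublet model. The same-sign dilepton search proposed for this process relies on $H\to t\bar c$, which gives way to $H\to WW,ZZ$ once the $h$--$H$ mixing $|\cos\gamma|$ is comparable to the top-charm coupling $|\rho_{tc}|$. Published four-lepton resonance limits then apply, and we derive the excluded region in closed form for $H$ below the $hh$ threshold. For $m_{H^+}=300$~GeV, $m_H=200$~GeV and extra top Yukawa coupling $|\rho_{tt}|\le0.1$, we find $|\rho_{tc}|<0.07$ for $0.12\le|\cos\gamma|\le0.3$, where $t\to ch$ searches alone allow 0.17--0.43. At these masses, every point with $|\rho_{tc}|\ge0.1$ and $\sin\gamma\ge0.95$ is either excluded or gives a same-sign signal above $5\sigma$ with 300~fb$^{-1}$. The numbers assume a four-lepton efficiency of at least 80\% of that for gluon fusion.
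\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Introduction.---}
The 125~GeV boson $h$~\cite{LHC2012} shows that one scalar doublet exists, and a charged boson $H^+$ would be a clear sign of a larger Higgs sector. In the general two-Higgs-doublet model (G2HDM), which has no $Z_2$ symmetry, the second doublet brings extra top Yukawa couplings $\rho_{tt}$ and $\rho_{tc}$ that can drive electroweak baryogenesis~\cite{Fuyuto}. The coupling $\rho_{tc}$ also gives a $\bar cbH^+$ vertex that is not suppressed by quark mixing, so $H^+$ can be produced resonantly in $c\bar b$ fusion~\cite{HeYuan}.

This vertex has been studied with $H^+\to t\bar b$~\cite{Ghosh}, $W^+h$~\cite{HMP} and $W^+A$~\cite{HouModak} decays, and in a model-independent way in Ref.~\cite{Desai}. Hou and Krab~\cite{HK} proposed the chain $c\bar b\to H^+\to W^+H$ with $H\to t\bar c$, where $H$ is the extra {\it CP}-even scalar. They projected a $7.4\sigma$ same-sign dilepton signal with 300~fb$^{-1}$ at their benchmark
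\begin{align}
 {\rm BP1}:\quad & m_{H^+}=300~{\rm GeV},\quad m_H=200~{\rm GeV},\nn\\
 & \rho_{tc}=\rho_{tt}=0.1,
\label{BP1}
\end{align}
in the absence of $h$--$H$ mixing. They later studied $A\to ZH$, and remarked there that mixing would induce $H\to WW,ZZ$~\cite{HKZH}. Related $H^+$ cascades appear in models with spontaneous {\it CP} violation~\cite{MondalYagyu}. CMS has now searched for $H^+\to t\bar b$ in the G2HDM, but did not consider decays to $H$ or $A$~\cite{CMStb}. To our knowledge, no limit from data has been placed on the resonant $W^+H$ process.

We point out that this process produces $H$ bosons at the picobarn level even for $|\rho_{tc}|\sim0.1$, while the $H\to t\bar c$ width is only a few MeV. A mixing of a few percent therefore sends a sizable fraction of them to $ZZ\to4\ell$, a final state that has already been searched for narrow peaks. We use this to bound $\rho_{tc}$ well below existing limits. We also show that the same-sign signal of BP1 reaches $5\sigma$ only in a narrow window around zero mixing, and that the four-lepton bound covers what lies outside it. Our results follow analytically from published cross sections, limits and event yields. No new simulation is involved.

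\vskip0.1cm
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it G2HDM.---}
We work in the Higgs basis, $\langle\Phi'\rangle=0$, with the {\it CP}-conserving potential~\cite{DH}
\begin{align}
 V={}&\mu_{11}^2|\Phi|^2+\mu_{22}^2|\Phi'|^2
   -(\mu_{12}^2\Phi^\dagger\Phi'+{\rm H.c.})\nn\\
 &+\tfrac{\eta_1}{2}|\Phi|^4+\tfrac{\eta_2}{2}|\Phi'|^4
   +\eta_3|\Phi|^2|\Phi'|^2+\eta_4|\Phi^\dagger\Phi'|^2\nn\\
 &+\big[\tfrac{\eta_5}{2}(\Phi^\dagger\Phi')^2
   +(\eta_6|\Phi|^2+\eta_7|\Phi'|^2)\Phi^\dagger\Phi'+{\rm H.c.}\big].
\label{pot}
\end{align}
The mixing angle $\gamma$ obeys $s_\gamma c_\gamma=\eta_6v^2/(m_H^2-m_h^2)$, where $s_\gamma=\sin\gamma$ and $c_\gamma=\cos\gamma$. The alignment limit is $c_\gamma=0$. As in Ref.~\cite{HK}, the only extra Yukawa couplings we keep are $\rho_{tc}$ and $\rho_{tt}$, though we allow them arbitrary phases. With $V_{tb}=1$, the terms we need are
\begin{align}
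 {\cal L}_Y\supset{}&-\frac{\rho_{tc}}{\sqrt2}\,\bar tP_Rc\,(s_\gamma H+c_\gamma h)\nn\\
 &+(\rho_{tc}^*\,\bar c+\rho_{tt}^*\,\bar t\,)P_Lb\,H^++{\rm H.c.}
\label{yuk}
\end{align}
The $H^+W^-H$ and $H^+W^-h$ vertices carry factors $s_\gamma$ and $c_\gamma$, respectively. The $HWW$ and $HZZ$ couplings are $c_\gamma$ times their Standard Model (SM) values.

\vskip0.1cm
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Parameter space.---}
We take the custodial spectrum $m_A=m_{H^+}$, with
\begin{equation}
 2m_Z<m_H\le2m_h,\qquad m_{H^+}>m_H+m_W .
\label{range}
\end{equation}
Our inputs are $v=246$, $m_W=80.4$, $m_Z=91.2$, $m_h=125$ and $m_t=172.5$~GeV. We neglect $m_b$ and $m_c$ in decays.

A scalar of mass $m$ with chiral coupling $\rho$ to a massless quark and a quark of mass $m_q$ has $\sum|{\cal M}|^2=3|\rho|^2(m^2-m_q^2)$. Its width is $|\rho|^2F(m,m_q)$, with
\begin{equation}
 F(m,m_q)=\frac{3m}{16\pi}\Big(1-\frac{m_q^2}{m^2}\Big)^2 .
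\end{equation}
For $H^+\to W^+\phi$, with $\phi=H,h$, the polarization sum gives $4m_{H^+}^2p_\phi^2/v^2$ times the squared mixing factor, where $p_\phi$ is the decay momentum. The $H^+$ widths are thus
\begin{align}
 \Gamma_{c\bar b}&=a_c|\rho_{tc}|^2, & \Gamma_{t\bar b}&=a_t|\rho_{tt}|^2,\nn\\
 \Gamma_{WH}&=s_\gamma^2w_H, & \Gamma_{Wh}&=c_\gamma^2w_h,
\label{Hpw}
\end{align}
with $a_c=F(m_{H^+},0)$, $a_t=F(m_{H^+},m_t)$ and $w_\phi=p_\phi^3/(2\pi v^2)$. As a check, consider the second benchmark of Ref.~\cite{HK} (BP2), which has $m_{H^+}=500$~GeV, $m_H=300$~GeV, $\rho_{tc}=0.3$ and $\rho_{tt}=0.5$. Equation~(\ref{Hpw}) reproduces the $WH$, $t\bar b$ and $c\bar b$ fractions of 49\%, 35\% and 16\% quoted there.

In the range (\ref{range}), the relevant $H$ widths are
\begin{equation}
 \Gamma_{t\bar c+\bar tc}=s_\gamma^2|\rho_{tc}|^2f,\qquad
 \Gamma_{VV}=c_\gamma^2\,G_V ,
\label{Hw}
\end{equation}
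where $f=F(m_H,m_t)$ and $V=W,Z$. The SM widths are~\cite{Djouadi}
\begin{equation}
 G_V=\frac{\delta_V\,m_H^3}{32\pi v^2}\sqrt{1-4r_V}\,(1-4r_V+12r_V^2),
\end{equation}
with $r_V=m_V^2/m_H^2$, $\delta_W=2$ and $\delta_Z=1$. We write $G=G_W+G_Z$. The $gg$ and $b\bar b$ modes are at most at the percent level for the couplings used below, and we drop them. Table~\ref{tab:in} lists the coefficients.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{ccccccc}
\hline\hline
$m_{H^+}$ & $m_H$ & $\sigma_0$ (pb) & $a_c$ & $a_t$ & $w_H$ & $w_h$\\
\hline
300 & 200 & 269  & 17.90 & 8.02  & 0.308 & 3.32\\
350 & 200 & 150  & 20.89 & 11.97 & 2.51  & 7.30\\
400 & 200 & 90.9 & 23.87 & 15.82 & 6.63  & 13.05\\
350 & 250 & 150  & 20.89 & 11.97 & 0.339 & 7.30\\
400 & 250 & 90.9 & 23.87 & 15.82 & 2.80  & 13.05\\
450 & 250 & 58.3 & 26.86 & 19.54 & 7.45  & 20.79\\
\hline\hline
\end{tabular}
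\caption{Masses and width coefficients in GeV, and $\sigma_0$ of Eq.~(\ref{sig0}). For $m_H=200$~GeV, $(f,G_Z,G)=(0.783,\,0.371,\,1.414)$~GeV. For $m_H=250$~GeV they are $(4.095,\,1.195,\,4.006)$~GeV.}
\label{tab:in}
\end{table}

By Eq.~(\ref{Hw}), the gauge boson modes dominate when
\begin{equation}
 |\cot\gamma|>\sqrt{f/G}\;|\rho_{tc}| ,
\end{equation}
where $\sqrt{f/G}=0.74$ (1.01) for $m_H=200$ (250)~GeV. Setting $c_\gamma=0$ is therefore justified only if $|c_\gamma|$ is small {\it compared with $|\rho_{tc}|$}. This becomes restrictive for the small couplings that resonant production can probe.

\vskip0.1cm
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Constraints on $\rho_{tc}$.---}
From Eq.~(\ref{yuk}),
\begin{equation}
 \Gamma(t\to ch)=|\rho_{tc}c_\gamma|^2\,\frac{m_t}{64\pi}
 \Big(1-\frac{m_h^2}{m_t^2}\Big)^2 .
\end{equation}
Dividing by the tree-level top width of 1.48~GeV gives ${\cal B}(t\to ch)=0.13\,|\rho_{tc}c_\gamma|^2$. The 95\% CL limit of $3.4\times10^{-4}$~\cite{ATLAStch} then requires
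\begin{equation}
 |\rho_{tc}\,c_\gamma|<0.051 .
\label{tch}
\end{equation}
Same-sign top searches~\cite{SStop} probe couplings of a few tenths and leave BP1 allowed~\cite{HK}. The CMS $H^+\to t\bar b$ search excludes $\rho_{tc}\gtrsim0.11$--$0.38$, depending on $m_{H^+}$ and $\rho_{tt}$~\cite{CMStb}. Its signal is diluted when $W^+H$ is open, and vanishes for $\rho_{tt}=0$.

We add to these the full Run~2 limits on a narrow scalar decaying to $ZZ$. The CMS four-lepton search, which starts at a mass of 130~GeV, quotes 95\% CL limits on $\sigma\,{\cal B}(ZZ)$ of 0.05--0.1~pb in its low-mass region~\cite{CMS4l}. ATLAS covers 200--2000~GeV, and its weakest gluon fusion limit is 0.215~pb, at 240~GeV~\cite{ATLAS4l}. We use these quoted values rather than the point-by-point curves. Our default is 0.1~pb, and we use 0.215~pb to show the effect of a weaker local limit.

To apply the limits we need the ratio $\kappa$ of selection efficiencies for our process and for gluon fusion. Since $H$ has spin zero, its rest-frame decay distribution is the same in both cases. Production enters only through the motion of $H$ and the additional activity in the event. At leading order the transverse momentum of $H$ is at most $p_H$, which is 49~GeV for BP1 and at most 142~GeV in Table~\ref{tab:in}, so the leptons are not collimated. For the 125~GeV boson, the four-lepton acceptance times efficiency in $Wh$ production is about 0.8 of that in gluon fusion~\cite{CMSfid}. Guided by this, we {\it assume} $\kappa\ge0.8$, and regard a point as excluded if its $W^\pm ZZ$ rate exceeds
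\begin{equation}
 \sigma_{\rm lim}=0.125~{\rm pb}\quad(0.27~{\rm pb\ for\ the\ weaker\ limit}).
\label{lim}
\end{equation}

\vskip0.1cm
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Collider study.---}
We first fix the production rate. Harlander~\cite{Harlander} computed charged scalar production in bottom-charm fusion at next-to-next-to-leading order in QCD. For one charge, and a scalar or pseudoscalar coupling equal to the running $m_b/v$, his Table~1 gives at 13~TeV
\begin{equation}
 \bar\sigma=0.935,\ \ 2.02\times10^{-3},\ \ 6.87\times10^{-4}~{\rm pb}
\end{equation}
for masses of 125, 600 and 750~GeV, with errors of 4--9\%. The chiral vertex in Eq.~(\ref{yuk}) has scalar and pseudoscalar parts of modulus $|\rho_{tc}|/2$, which do not interfere. Summing over both charges,
\begin{equation}
 \sigma(pp\to H^\pm)=\sigma_0|\rho_{tc}|^2,\qquad
 \sigma_0=\bar\sigma\,v^2/m_b^2 ,
\end{equation}
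with $\rho_{tc}$ and $m_b$ evaluated at the scale $m_{H^+}$. The five-flavor values $m_b=2.79$, 2.49 and 2.45~GeV give $\sigma_0=7270$, 19.7 and 6.9~pb. We use the power law through the first two points,
\begin{equation}
 \sigma_0=19.7~{\rm pb}\,\big(600~{\rm GeV}/m_{H^+}\big)^{3.77}.
\label{sig0}
\end{equation}
This errs on the low side, because parton luminosities fall ever more steeply with mass. Indeed, the exponent between the last two points is 4.7. A quadratic interpolation of $\ln\sigma_0$ in $\ln m_{H^+}$ through all three points lies 37\% above Eq.~(\ref{sig0}) at 300~GeV, and 21\% above it at 450~GeV.

Let $x=|\rho_{tc}|^2$ and $y=\cot^2\gamma$, so that $1/s_\gamma^2=1+y$. In the narrow-width approximation, Eq.~(\ref{Hpw}) gives the $W^\pm H$ rate
\begin{equation}
 \sigma_{WH}=\frac{\sigma_0\,w_H\,x}
 {w_H+y\,w_h+(1+y)(a_cx+a_t|\rho_{tt}|^2)} .
\label{WH}
\end{equation}
By Eq.~(\ref{Hw}), the rates with $H\to ZZ$ and $H\to t\bar c+\bar tc$ are
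\begin{equation}
 \sigma_{ZZ}=\frac{G_Z\,y\;\sigma_{WH}}{Gy+fx},\qquad
 \sigma_{tc}=\frac{f\,x\;\sigma_{WH}}{Gy+fx}.
\label{rates}
\end{equation}
These expressions have three properties that we will use.

(i) Both rates decrease with $|\rho_{tt}|$ and are independent of phases. We set $|\rho_{tt}|=0.1$, so every exclusion or discovery statement also holds for smaller $|\rho_{tt}|$.

(ii) The rate $\sigma_{tc}$ increases with $x$ and decreases with $y$, since both $\sigma_{WH}$ and $fx/(Gy+fx)$ do.

(iii) Both $1/\sigma_{ZZ}$ and $1/\sigma_{tc}$ are sums of terms $x^my^n$ with positive coefficients, and hence are convex functions of $(\ln x,\ln y)$. On any convex polygon or segment in that plane, each rate is therefore smallest at a vertex.

We now solve the exclusion condition. Define
\begin{align}
 x_1&=\frac{s_\gamma^2w_H+c_\gamma^2w_h+a_t|\rho_{tt}|^2}{a_c},\qquad
 x_2=\frac{Gy}{f},\nn\\
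 R&=\frac{s_\gamma^2\,w_H}{a_c}\,\frac{G_Z}{G}\,\frac{\sigma_0}{\sigma_{\rm lim}} .
\end{align}
Equations~(\ref{WH}) and (\ref{rates}) become
\begin{equation}
 \frac{\sigma_{ZZ}}{\sigma_{\rm lim}}=\frac{R\,x\,x_2}{(x+x_1)(x+x_2)} .
\end{equation}
This exceeds unity if $x^2-2qx+x_1x_2<0$, where $2q=(R-1)x_2-x_1$. The excluded couplings are thus
\begin{equation}
 q-\sqrt{q^2-x_1x_2}<|\rho_{tc}|^2<q+\sqrt{q^2-x_1x_2}.
\label{band}
\end{equation}
The interval exists if and only if $q>\sqrt{x_1x_2}$, that is,
\begin{equation}
 (\sqrt R-1)\sqrt{x_2}>\sqrt{x_1}.
\label{cmin}
\end{equation}
Below the interval too few $H^\pm$ are produced, and above it $H\to t\bar c$ takes over.

For example, the BP1 masses and $|c_\gamma|=0.1$ give $x_1=0.0233$, $x_2=0.0182$, $R=9.59$ and $q=0.0666$. Then $0.057<|\rho_{tc}|<0.36$ is excluded, whereas Eq.~(\ref{tch}) sets in only at 0.51. Table~\ref{tab:out} gives the results for other masses. At $|c_\gamma|=0.2$, every interval found there extends beyond the value 0.255 from Eq.~(\ref{tch}), so its lower edge is an upper bound on $|\rho_{tc}|$.

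\begin{table}[t]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccccc}
\hline\hline
 & & Smallest & Excluded $|\rho_{tc}|$ & Bound on $|\rho_{tc}|$\\
$m_{H^+}$ & $m_H$ & $|c_\gamma|$ & at $|c_\gamma|=0.1$ & at $|c_\gamma|=0.2$\\
\hline
300 & 200 & 0.052 & 0.057--0.36 & 0.060 (0.10)\\
350 & 200 & 0.051 & 0.066--0.73 & 0.063 (0.10)\\
400 & 200 & 0.063 & 0.090--0.80 & 0.080 (0.13)\\
350 & 250 & 0.117 & none        & 0.10 (none)\\
400 & 250 & 0.089 & 0.11--0.31  & 0.084 (0.15)\\
450 & 250 & 0.105 & none        & 0.10 (0.20)\\
\hline
\multicolumn{3}{c}{$t\to ch$ alone} & $>0.51$ & 0.255\\
\hline\hline
\end{tabular}
\caption{Four-lepton exclusions for $|\rho_{tt}|\le0.1$ and $\sigma_{\rm lim}=0.125$~pb, with masses in GeV. The third column is the smallest mixing that satisfies Eq.~(\ref{cmin}). Entries in parentheses use $\sigma_{\rm lim}=0.27$~pb.}
\label{tab:out}
\end{table}

Property (iii) gives a bound that is uniform in the mixing. For the BP1 masses, the points $(|\rho_{tc}|,|c_\gamma|)=(0.07,0.12)$, $(0.07,0.3)$, $(0.43,0.12)$ and $(0.43,0.3)$ have $\sigma_{ZZ}=0.170$, 0.126, 0.132 and 0.45~pb. The whole rectangle is therefore excluded, and Eq.~(\ref{tch}) removes all larger $|\rho_{tc}|$. We conclude that
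\begin{equation}
 |\rho_{tc}|<0.07\quad{\rm for}\quad0.12\le|c_\gamma|\le0.3 .
\label{main}
\end{equation}
This improves on Eq.~(\ref{tch}) by a factor of 2.4 to 6. It also lies below the smallest coupling excluded in Ref.~\cite{CMStb}. The gain is larger still at smaller mixing. The point $(0.07,0.065)$ is excluded, with $\sigma_{ZZ}=0.132$~pb, although its ${\cal B}(t\to ch)=2.7\times10^{-6}$ is over a hundred times below the direct limit.

We turn to the same-sign dilepton signal. For BP1 at 14~TeV and $c_\gamma=0$, Ref.~\cite{HK} finds 3.72~fb of signal after cuts, on backgrounds that sum to 3.81~fb. For narrow states of fixed mass, the efficiency does not depend on the couplings. The signal at any $(x,y)$ is then
\begin{equation}
 S=3.72~{\rm fb}\times\frac{\sigma_{tc}(x,y)}{\sigma_{tc}(0.01,0)},
\label{S}
\end{equation}
where $\sigma_{tc}(0.01,0)=1.46$~pb. The factor $\sigma_0$ cancels in this ratio, and with it the dependence on collision energy. We use the same significance as Ref.~\cite{HK}, namely~\cite{KM}
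\begin{align}
 {\cal Z}^2={}&2(s+b)\ln\frac{(s+b)(b+\Delta^2)}{b^2+(s+b)\Delta^2}\nn\\
 &-\frac{2b^2}{\Delta^2}\ln\Big[1+\frac{\Delta^2s}{b(b+\Delta^2)}\Big],
\end{align}
for $s$ signal and $b$ background events, with $\Delta=0.1\,b$. At 300~fb$^{-1}$ it returns ${\cal Z}=7.4$ for $S=3.72$~fb, and exceeds 5 for $S\ge2.35$~fb.

For the BP1 couplings, Eq.~(\ref{S}) stays above this threshold only for $|c_\gamma|<0.055$, or $|\eta_6|<0.022$. At $s_\gamma=0.95$ we find ${\cal B}(H\to t\bar c+\bar tc)=4.9\%$, $S=0.11$~fb and ${\cal Z}=0.3$. Reference~\cite{HK} quotes $6.3\sigma$ at this point. We recover that number if we multiply the signal by $s_\gamma^4$ at fixed total widths, which omits $H\to WW,ZZ$ and $H^+\to W^+h$. The $WWW$ events that replace the $t\bar c$ signal have no $b$ quark in the decay chain, so they need a mistagged or spectator jet to pass the $b$-tag requirement. We do not count them.

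The window $|\eta_6|<0.022$ is no wider than a radiative correction. At $\eta_6=0$, scalar loops give~\cite{Branco}
\begin{equation}
 \frac{d\eta_6}{d\ln\mu}=\frac{(6\eta_3+4\eta_4+2\eta_5)\,\eta_7}{16\pi^2}.
\end{equation}
This equals $-0.025$ for the BP1 values $\eta_3=2.00$, $\eta_4=\eta_5=-0.82$ and $\eta_7=-0.55$. A test of the process must thus cover the region outside the window as well.

The two channels together do so. {\it For the BP1 masses, let $|\rho_{tc}|\ge0.1$, $|\rho_{tt}|\le0.1$ and $s_\gamma\ge0.95$. If $\cot^2\gamma\ge0.29\,|\rho_{tc}|^2$, the point is excluded by Eq.~(\ref{lim}). Otherwise it gives ${\cal Z}>5$ at 300~fb$^{-1}$.}

\begin{table}[t]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{cccccc}
\hline\hline
 & $x$ & $y$ & $\sigma_{WH}$ (pb) & $\sigma_{ZZ}$ (pb) & $S$ (fb)\\
\hline
$P_1$ & 0.01  & 0.0029 & 1.43 & 0.129 & 2.40\\
$P_2$ & 0.01  & 0.11   & 0.86 & 0.215 & 0.11\\
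$P_3$ & 11/29 & 0.11   & 3.78 & 0.340 & 6.3\\
\hline\hline
\end{tabular}
\caption{Rates at the vertices of the excluded triangle, for the BP1 masses and $|\rho_{tt}|=0.1$.}
\label{tab:tri}
\end{table}

To prove this, note that $s_\gamma\ge0.95$ implies $y\le0.11$. The conditions $x\ge0.01$, $y\le0.11$ and $y\ge0.29\,x$ define a triangle in the $(\ln x,\ln y)$ plane, with the vertices in Table~\ref{tab:tri}. All three have $\sigma_{ZZ}>0.125$~pb, so by (iii) the triangle is excluded. Now suppose $y<0.29\,x$, and set $x'=\min(x,11/29)$ and $y'=0.29\,x'$. Then $x'\le x$ and $y'\ge y$, so $S(x,y)\ge S(x',y')$ by (ii). The point $(x',y')$ lies on the edge $P_1P_3$. By (iii) it has $S\ge2.40$~fb, which gives ${\cal Z}\ge5.1$ and completes the proof.

With the weaker limit $\sigma_{\rm lim}=0.27$~pb, the same statement holds for $|\rho_{tc}|\ge0.14$, with 0.62 in place of 0.29. The smallest rates are again at the first vertex, where now $\sigma_{ZZ}=0.286$~pb and $S=2.49$~fb.

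\vskip0.1cm
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it Discussion and Summary.---}
Our bounds reinterpret published limits. Their main uncertainties are the efficiency ratio $\kappa$ and the local value of the four-lepton limit. Both enter only through $\sigma_{\rm lim}$, so Eq.~(\ref{band}) can be updated directly. The $5\sigma$ statement inherits the background estimate of Ref.~\cite{HK}, which we have not rechecked.

Like Ref.~\cite{HK}, we used tree-level widths. To gauge QCD corrections, multiply $a_c$, $a_t$ and $f$ by 1.5. For the BP1 masses, the bound at $|c_\gamma|=0.2$ moves from 0.060 to 0.066, and the interval at $|c_\gamma|=0.1$ becomes 0.069--0.21. Finite-width effects, including interference with $t$-channel top exchange, are of relative order $\Gamma_{H^+}/(m_{H^+}-m_H-m_W)$. This is below 10\% at the lower edges in Table~\ref{tab:out}. The lower edges are thus more stable than the upper ones.

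Other sources of $H$, such as $cg\to tH$, $A\to ZH$ and $gg\to H$, can only add to the four-lepton peak. Gluon fusion alone excludes some points at larger mixing. However, it depends on $\lambda_tc_\gamma+\rho_{tt}s_\gamma$, with $\lambda_t=\sqrt2\,m_t/v$. This combination can cancel, and it gives no upper bound on $\rho_{tc}$. No such cancellation is possible in Eq.~(\ref{WH}).

We gain nothing over Ref.~\cite{HK} at exactly $c_\gamma=0$, and we do not constrain BP2. Above the $hh$ threshold, Eq.~(\ref{pot}) gives an $Hhh$ coupling of $c_\gamma(4\mu_{22}^2-m_H^2)/v$ to first order in $c_\gamma$. For BP2, where $\mu_{22}^2=1.75\,v^2$, this adds about 34~GeV to $G=8.4$~GeV and dilutes the $ZZ$ mode. The $W^\pm hh$ final state is then the natural one to pursue.

Two further tests suggest themselves. First, $\sigma(WWW)=2.8\,\sigma_{ZZ}$ for $m_H=200$~GeV, so points just below our bound contribute up to 0.35~pb to $WWW$ production. This is comparable to the difference between the ATLAS measurement, $0.82\pm0.13$~pb, and the SM value of 0.51~pb~\cite{WWW}. Whether it could account for that difference depends on acceptances that we have not computed. Second, a hadronic $W$ decay leaves no neutrino in the event, so $H$ and $H^+$ would both appear as peaks, in $m_{4\ell}$ and $m_{4\ell jj}$. Even without this handle, scaling $\sigma_{\rm lim}$ statistically from 138 to 3000~fb$^{-1}$ would lower the edge at $|c_\gamma|=0.1$ from 0.057 to about 0.023.

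In summary, a small $h$--$H$ mixing turns $c\bar b\to H^+\to W^+H$ into a source of four-lepton resonances, and Run~2 limits then exclude top-charm couplings as small as 0.06. For the BP1 masses, the four-lepton and same-sign channels together cover all $|\rho_{tc}|\ge0.1$ for $s_\gamma\ge0.95$ and $|\rho_{tt}|\le0.1$. A $W$-tagged category in the ATLAS and CMS four-lepton searches would test this process directly.

\end{document}
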